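\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Segregation and fractal interfaces in the\\ spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
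\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-type spatial $\Lambda$-Fleming-Viot process on $\R^d$ with fixed impact $u$ and event radii of intensity $r^{-d-1-\alpha}dr$. For $\alpha\in(1,2)$ and a half-space initial condition, Berestycki, Etheridge and V\'eber proved that the rescaled process converges in finite-dimensional distributions. At each fixed time their limit is the indicator function of a random set, whose geometry they left open. We prove convergence in Skorokhod space for all $\alpha\in(0,2)$ and all initial conditions, and we describe the limit. At a fixed time the random set can be taken to be open, and its boundary, when non-empty, has Hausdorff dimension exactly $d-\theta$. Here $\theta=\theta(d,\alpha,u)$ is the root of an explicit equation. For $u<1$ there are exceptional times at which the two types coexist, and these are precisely the jump times of the limit. The same exponent gives the speed of segregation: for $u<1$, the heterozygosity after speeding up time by $n$ is of exact order $n^{-\theta/\alpha}$.

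\bigskip
Nous \'etablissons la convergence fonctionnelle, apr\`es changement d'\'echelle, du processus $\Lambda$-Fleming-Viot spatial dont les rayons ont une queue lourde d'indice $\alpha\in(0,2)$. \`A temps fix\'e, la limite est l'indicatrice d'un ouvert dont le bord est de dimension $d-\theta$, pour un exposant explicite $\theta$. Nous d\'eterminons aussi les instants exceptionnels de coexistence et la vitesse de s\'egr\'egation des types.
\end{abstract}

\section{Introduction}

This article concerns the patterns formed by two neutral genetic types in the \emph{spatial $\Lambda$-Fleming-Viot process} (SLFV). The model was proposed in \cite{Eth08,BEV10} for populations spread over a continuum. It is driven by a Poisson process of events, each of which replaces a fraction of the individuals in a ball by the offspring of one parent. When the radii of the balls are heavy-tailed, two effects compete. A large event mixes the types over a wide region, and the much more frequent small events sort them out again. Our aim is to determine how quickly this sorting takes place, at which times it is complete, and how rough a boundary it leaves between the types.

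\subsection{The spatial $\Lambda$-Fleming-Viot process}

Fix $d\geq1$, $\alpha\in(0,2)$ and $u\in(0,1]$. We write $B(x,r)$ for a closed ball and $V_r$ for its volume. The state of the population is a measurable function $w:\R^d\to[0,1]$, defined up to null sets, which gives the local frequency of type $1$. The set $\Xi$ of these functions, with the weak-$*$ topology of $L^\infty$, is compact and metrisable. We call $w$ an \emph{indicator} if $w\in\{0,1\}$ a.e., and \emph{trivial} if $w=0$ a.e.\ or $w=1$ a.e.

For $\e>0$, the process $w^\e$ is driven by a Poisson process of events $(t,x,r)$ with intensity
\[
dt\,dx\,r^{-d-1-\alpha}\ind_{\{r\geq\e\}}\,dr .
\]
At each event a parental location $z$ is drawn uniformly from $B(x,r)$, a type $k\in\{0,1\}$ is drawn with mean $w^\e_{t-}(z)$, and
\begin{equation}\label{update}
w^\e_t=w^\e_{t-}+u\,\ind_{B(x,r)}\,(k-w^\e_{t-}).
\end{equation}
The process is constructed in \cite{BEV10,VW15}. A change of variables shows that
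\begin{equation}\label{scaling}
(t,x)\mapsto w^\e_{\lambda^\alpha t}(\lambda x)\quad\text{evolves as }w^{\e/\lambda}.
\end{equation}
Thus $w^1$ is the heavy-tailed model (Case B) of \cite{BEV13}. Speeding up time by $n$ and shrinking space by $n^{1/\alpha}$ turns it into $w^\e$ with $\e=n^{-1/\alpha}$.

\subsection{Main results}

Our starting point is Theorem~1.5 of Berestycki, Etheridge and V\'eber \cite{BEV13}. They take $\alpha\in(1,2)$ and start from $\ind_H$, where $H$ is a half-space. They prove that the finite-dimensional distributions of $w^\e$ converge, and that for fixed $t>0$ and a.e.\ $x$ the limiting frequency is a Bernoulli variable. Their simulations show an intricate random set, and they point out that their methods do not give detailed information about it, even for $d=1$.

Later scaling limits for heavy-tailed radii \cite{EVY20,FP17} let the impact tend to zero, which leads to a different kind of limit. Related models with events on all scales have been analysed on hierarchical spaces by Freeman \cite{Fre15} and by Greven and den Hollander \cite{GdH26}. Evans \cite{Eva97} and Evans, Morris and Sen \cite{EMS13} treat independent lineages that coalesce on meeting; for stable lineages this requires $d=1$ and $\alpha>1$. For another scale-invariant random colouring, Basdevant, Blanc, Curien and Singh \cite{BBCS23} show that the frontier has dimension strictly between $d-1$ and $d$. We know of no earlier result on the boundary of the set found in \cite{BEV13}.

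Our first theorem strengthens the convergence, and settles the question of coexistence for all times simultaneously.

\begin{theorem}\label{thm:conv}{\bf (Convergence and times of coexistence)}
Let $d\geq1$, $\alpha\in(0,2)$ and $u\in(0,1]$, and suppose that $w^\e_0\to w_0$ in $\Xi$. As $\e\to0$, $w^\e$ converges in law in the Skorokhod space $D([0,\infty),\Xi)$ to a Feller process $(w_t)_{t\geq0}$. Almost surely, the following hold.
\begin{enumerate}
\item[(i)] For every $t>0$, $w_{t-}$ is an indicator.
\item[(ii)] If $u=1$, then $w_t$ is an indicator for every $t>0$. If $u<1$, the times $t>0$ at which $w_t$ is not an indicator are exactly the jump times of $w$.
\item[(iii)] If $w_0$ is not trivial, the jump times accumulate at $0$. If $w_0=\ind_H$, they are dense in $(0,\infty)$.
\end{enumerate}
\end{theorem}

So for $u<1$ the fixed-time statement of \cite{BEV13} cannot hold at all times, but it fails only on a countable set. For $d\geq2$ the range of $\alpha$ cannot be enlarged (Remark~\ref{rk:range}).

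The other two theorems involve an exponent. Let $e$ be a unit vector and put
\begin{align*}
J_2(y)&=\int_0^\infty\frac{\Vol\big(B(e,r)\cap B(y,r)\big)}{V_r}\,\frac{dr}{r^{d+1+\alpha}},\\
J_3(y)&=\int_0^\infty\frac{\Vol\big(B(0,r)\cap B(e,r)\cap B(y,r)\big)}{V_r}\,\frac{dr}{r^{d+1+\alpha}},
\end{align*}
\begin{equation}\label{Psi}
\Psi(p)=2\,\pv\!\int_{\R^d}(|y|^p-1)\big(J_2(y)-uJ_3(y)\big)\,dy-u\int_{\R^d}J_3(y)\,dy,
\end{equation}
where the principal value is taken at $y=e$. We shall see in \S\ref{s:exponent} that $\Psi$ has a unique positive zero
\[
\theta=\theta(d,\alpha,u)\in(0,1],
\]
and that $\theta=1$ only when $d=u=1$.

For $i\in\{0,1\}$, let $O^i_t$ be the largest open set on which $w_t=i$ a.e. The \emph{interface} is the closed set $\Sigma_t=\R^d\setminus(O^0_t\cup O^1_t)$.

\begin{theorem}\label{thm:geom}{\bf (Geometry of the limit)}
Fix $w_0\in\Xi$ and $t>0$. Almost surely, the following hold.
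\begin{enumerate}
\item[(i)] $\Sigma_t$ is the boundary of both $O^0_t$ and $O^1_t$, and its $(d-\theta)$-dimensional Hausdorff measure is locally finite. In particular $w_t=\ind_{O^1_t}$ a.e.
\item[(ii)] For every open set $U$ that meets $\Sigma_t$,
\[
\dim_{\mathrm H}(\Sigma_t\cap U)=d-\theta .
\]
\item[(iii)] If $w_0$ has compact support, so does $w_t$. If $w_0=\ind_H$, then $\Sigma_t$ is non-empty, and it is compact when $d=1$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Unless $d=u=1$, the dimension lies strictly between $d-1$ and $d$. For $d=1$, $u<1$ and $w_0=\ind_H$, the interface is therefore a Cantor set, and the two types alternate infinitely often in a bounded interval. Theorem~\ref{thm:geom} is a statement about each fixed time; we make no claim about the dimension at exceptional times.
\end{rmk}

The last theorem measures how far the rescaled process is from being an indicator. It concerns $u<1$, since for $u=1$ the update \eqref{update} preserves indicators.

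\begin{theorem}\label{thm:rate}{\bf (Speed of segregation)}
Let $u<1$ and $t>0$, and suppose that $w_0^\e\to w_0$ with $w_0$ not trivial. There is a ball $B_0$ such that, for every ball $B\supset B_0$ and all small $\e=n^{-1/\alpha}$,
\[
c\,n^{-\theta/\alpha}\leq\E\int_B w^\e_t(x)\big(1-w^\e_t(x)\big)\,dx\leq C\,n^{-\theta/\alpha},
\]
where $0<c\leq C<\infty$ do not depend on $n$.
\end{theorem}

As in \cite{BEV13}, we work with ancestral lineages, and we use two observations from that paper: distant lineages are moved independently by small events, and a pair of lineages has the same chance to coalesce at every scale. The distance between two limiting lineages is a positive self-similar Markov process, and $\theta$ is the Cram\'er root of the associated L\'evy process \cite{Lam72,Riv07}. The main work is to show that this exponent, defined by two lineages, also governs the infinitely many lineages issued from a small ball (Proposition~\ref{prop:ball}). The proof shows that a bounded set has finitely many ancestors in the limit. Before the limit, for $u<1$, the genealogy never comes down from infinity \cite{VW15}.

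We study $\theta$ in \S\ref{s:exponent}. In \S\ref{s:dual} we recall the duality, construct the limiting lineages and estimate the behaviour of pairs. The three theorems are proved in \S\ref{s:conv}, \S\ref{s:geom} and \S\ref{s:rate}. Constants $c,C>0$ may change from line to line. They may depend on $d,\alpha,u$ and on parameters fixed earlier in a proof, but never on $\e$ or on a small scale $\delta$.

\section{The exponent}\label{s:exponent}

Set $\bar\alpha=\alpha$ if $u<1$, and $\bar\alpha=\alpha+1$ if $u=1$.

\begin{lemma}\label{lem:theta}
$\Psi$ is finite and convex on $(-1,\bar\alpha)$, and $\Psi(0)<0$. It has a unique zero $\theta$ in $(0,\bar\alpha)$. Moreover $\theta\leq1$, with equality if and only if $d=u=1$.
\end{lemma}

\pf{Lemma~\ref{lem:theta}}
By scaling, $J_2(y)$ is a constant multiple of $|y-e|^{-d-\alpha}$. The function $J_3$ is bounded, integrable and at most $J_2$. So the principal value exists. A ball counted in $J_2-J_3$ has radius $r\geq|y-e|/2$ and contains $e$ but not $0$, which confines its centre to a set of volume $O(r^{d-1})$. Hence in all cases $J_2-uJ_3=O(|y|^{-d-\bar\alpha})$ at infinity. The first sentence of the lemma follows, and so does the uniqueness of a positive zero.

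If $u<1$, then $J_2-uJ_3\geq(1-u)J_2$, so $\Psi(p)\to\infty$ as $p\uparrow\alpha$. This settles the case $u<1$, $\alpha\leq1$. In all other cases $\bar\alpha>1$. For fixed $r$, the integrand of $J_2$ is symmetric about $y=e$, and that of $J_3$ is symmetric about $y=e/2$. Integrating first in $y$ gives
$2\,\pv\int(\langle y,e\rangle-1)(J_2-uJ_3)\,dy=u\int J_3\,dy$. Therefore
\[
\Psi(1)=2\int\big(|y|-\langle y,e\rangle\big)(J_2-uJ_3)\,dy\geq0 .
\]
For $d\geq2$ this is positive. For $d=1$ and $e=1$, only $y<0$ contributes, and there $J_2=J_3$; so $\Psi(1)=0$ exactly when $u=1$.
\fin

For $0<p<\alpha\wedge1$, the symmetry of $J_3$ gives
\[
\Psi(p)=2\,\pv\!\int(|y|^p-1)J_2\,dy-u\int\big(|y|^p+|y-e|^p-1\big)J_3\,dy,
\]
and the last integral is positive. Hence $\theta$ is strictly increasing in $u\in(0,1)$: a smaller impact produces a rougher interface.

In one dimension the integrals can be evaluated. With the same constant $c_\alpha$, we have $J_2(y)=c_\alpha|y-1|^{-1-\alpha}$ and $J_3(y)=c_\alpha(\diam\{0,1,y\})^{-1-\alpha}$. Split the line at $0$ and $1$, and write $\mathrm B$ for the analytically continued Beta function. For $0<p<\alpha$ we obtain
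\begin{align*}
c_\alpha^{-1}\!\int J_3&=1+\frac2\alpha,\qquad
c_\alpha^{-1}\!\int|y|^pJ_3=\frac1{1+p}+\frac1{\alpha-p}+\mathrm B(1+p,\alpha-p),\\
c_\alpha^{-1}\,\pv\!\int(|y|^p-1)J_2&=\mathrm B(1+p,\alpha-p)+\mathrm B(1+p,-\alpha)+\mathrm B(\alpha-p,-\alpha),
\end{align*}
the last line being understood by continuity at $\alpha=1$. By the reflection formula, for $d=1$ and $u<1$ the exponent is the solution in $(0,\alpha\wedge1)$ of
\[
\frac{\Gamma(1+\theta)\Gamma(\alpha-\theta)}{\Gamma(1+\alpha)}
\left(1-u+\frac{\sin\pi(\theta-\alpha/2)}{\sin(\pi\alpha/2)}\right)
=u\left(\frac1{1+\theta}+\frac1{\alpha-\theta}-\frac1\alpha-\frac12\right).
\]
The one-dimensional heavy-tailed simulation in \cite{BEV13} has $\alpha=1.3$ and $u=0.8$. For these values $\theta\approx0.81$, so the interface has dimension about $0.19$.

\section{Duality and genealogies}\label{s:dual}

\subsection{Duality}

For $\phi\in L^1((\R^d)^k)$, let $I_\phi(w)=\int\phi(\bx)\prod_{i\le k}w(x_i)\,d\bx$. These functions are continuous on $\Xi$. Together with the constants, they span a dense subalgebra of $C(\Xi)$.

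Ancestral lineages are driven by the same events as $w^\e$, read backwards in time. Each lineage in the ball of an event takes part in it with probability $u$, independently of the others. Those that take part merge and jump to the parental location. Let $\xi_t^1,\dots,\xi_t^{N_t}$ be the positions of the distinct lineages at time $t$. The semigroup $P^\e_t$ of $w^\e$ satisfies \cite[Theorem~4.2]{BEV10}
\begin{equation}\label{duality}
P^\e_tI_\phi(w_0)=\int\phi(\bx)\,\E_{\bx}\Big[\prod_{i\leq N_t}w_0(\xi^i_t)\Big]\,d\bx .
\end{equation}
In words, give the $N_t$ ancestors independent types with means $w_0(\xi^i_t)$, and let each sampled point inherit the type of its ancestor. Then, for a.e.\ sample, mixed moments of $w^\e_t$ and $1-w^\e_t$ are probabilities for these types. The same identity holds conditionally on the events \cite[Theorem~1]{VW15}.

Let $X,Y$ be two lineages, $\tau$ their coalescence time, and $Z=X-Y$. The separation $Z$ jumps from $z\ne0$ to $y\neq0$ with intensity
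\[
j_\e(z,y)=2u\int_\e^\infty\frac{\Vol\big(B(z,r)\cap B(y,r)\big)-u\,\Vol\big(B(0,r)\cap B(z,r)\cap B(y,r)\big)}{V_r\;r^{d+1+\alpha}}\,dr .
\]
The factor $2$ appears because jumps of $X$ and of $Y$ contribute equally. Coalescence, which sends $Z$ to $0$, occurs at rate
\begin{equation}\label{kill}
u^2\int_\e^\infty\Vol\big(B(0,r)\cap B(z,r)\big)\frac{dr}{r^{d+1+\alpha}}\ \asymp\ (|z|\vee\e)^{-\alpha}.
\end{equation}
Let $\cL_\e$ be the generator with these rates, with a principal value when $\e=0$. For $f_p(z)=|z|^p\ind_{\{z\neq0\}}$ and $-1<p<\bar\alpha$, scaling gives
\begin{equation}\label{eigen}
\cL_0f_p=u\Psi(p)\,f_{p-\alpha}.
\end{equation}

\subsection{The limiting genealogies}

For $\e\geq0$ and $\rho>0$, let $L^{\e,\rho}$ be the displacement of one lineage due to events with radius in $[\e,\rho)$. This is the symmetric L\'evy process with jump density
\[
z\mapsto u\int_{[\e,\rho)}\frac{\Vol(B(0,r)\cap B(z,r))}{V_r}\,\frac{dr}{r^{d+1+\alpha}} .
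\]
Its jumps are at most $2\rho$ and its variance per unit time is at most $C\rho^{2-\alpha}$. So each coordinate has Laplace transform at most $\exp(Cs\rho^{-\alpha}e^{3\lambda\rho})$ at time $s$ and argument $\lambda>0$. Doob's inequality with $e^{3\lambda\rho}=\rho^\alpha/s$ gives
\begin{equation}\label{levy}
\P\Big[\sup_{v\leq s}|L^{\e,\rho}_v|>a\Big]\leq C\,(s\rho^{-\alpha})^{ca/\rho},\qquad s\leq\rho^\alpha,\ a>0 .
\end{equation}
We shall also use that events of radius at least $\rho$ meet a ball of radius $R$ at rate at most $C(1+R/\rho)^d\rho^{-\alpha}$.

In the \emph{$\rho$-decoupled system}, events of radius at least $\rho\vee\e$ act on the lineages as described above. Between these events, distinct lineages move by independent copies of $L^{\e,\rho}$. Each sampled point carries its own copy of $L^{\e,\rho}$ and its own coins for taking part in events, and a merged lineage uses those of its first member. This system is well defined for all $\e\geq0$, and it is the true system when $\rho\leq\e$.

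Let $T_\rho$ be the first time at which two distinct lineages are within distance $2\rho$. Before $T_\rho$, an event of radius less than $\rho$ covers at most one lineage. Hence, for $\rho'<\rho$, the $\rho$- and $\rho'$-decoupled systems stopped at $T_\rho$ have the same law.

Now take $\e=0$, and choose $p\in(0,1)$ with $\Psi(-p)<0$. By \eqref{eigen}, for each pair of lineages $f_{-p}(Z)$ is a supermartingale up to the time at which that pair comes within $2\rho$. For distinct starting points this gives
\begin{equation}\label{Trho}
\P[T_\rho<\infty]\leq\sum_{i<j}\big(2\rho/|x_i-x_j|\big)^p .
\end{equation}
The laws of the paths of the $\rho$-decoupled systems therefore converge in total variation as $\rho\to0$. We call the limit the system with $\e=0$. The convergence holds jointly with the events of radius above any fixed threshold, so we may still speak of the events that affect the lineages. The limit is strong Markov, and is invariant under translations, rotations and the scaling \eqref{scaling}. It is also consistent: a subfamily of the lineages is a system of the same kind, in the filtration of the whole family. In particular it can be started from any countable set.

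\begin{prop}\label{prop:tv}
Fix distinct starting points and $t>0$. As $\e\to0$, the joint law of the ancestral partition and of $(\xi^1_t,\dots,\xi^{N_t}_t)$ converges in total variation to the law for $\e=0$. Under the latter, the positions have a density given the partition.
\end{prop}

\pf{Proposition~\ref{prop:tv}}
First consider the $\rho$-decoupled systems, with $\rho$ fixed. Couple them by using the same events and coins, and by making $L^{\e,\rho}\to L^{0,\rho}$ uniformly on $[0,t]$ in probability. Only finitely many events of radius at least $\rho$ come near the limiting paths, and a.s.\ no limiting lineage lies on the boundary of the ball at such an event. By induction over these events, the partitions agree with probability tending to one and the paths converge uniformly in probability. It follows from this and \eqref{Trho} that $\limsup_{\e\to0}\P[T_\rho\leq t]$ tends to $0$ with $\rho$. So it suffices to prove the proposition for the decoupled systems.

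Let $\eta>0$. If $s$ is small, then up to an error $\eta$ in total variation, the state at time $t$ is obtained from that at time $t-s$ by adding independent copies of $L^{\e,\rho}_s$. For $\e<\e_0$, write $L^{\e,\rho}=L^{\e,\e_0}+L^{\e_0,\rho}$. The law of $L^{\e_0,\rho}_s$ has a density apart from an atom at $0$, whose mass is below $\eta$ if $\e_0$ is small. Thus, up to $O(\eta)$ and on each partition, the law at time $t$ is the convolution of a weakly convergent family of measures with a fixed integrable function. Such convolutions converge in $L^1$.
\fin

The next lemma lets us treat distant groups of lineages as independent.

\begin{lemma}\label{lem:indep}
Let $\e\geq0$, and let $x_1,\dots,x_m$ be at mutual distances greater than $4h$. Divide a finite sample into $m$ groups. Let $E_i$ be determined by the paths of group $i$ during $[0,s]$, and suppose that on $E_i$ these paths stay in $B(x_i,h)$. Then
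\[
\P[E_1\cap\dots\cap E_m]\leq e^{Cmsh^{-\alpha}}\prod_i\P[E_i].
\]
\end{lemma}

\pf{Lemma~\ref{lem:indep}}
We may work in a decoupled system. Let $\Pi_i$ consist of the events whose parental location is in $B(x_i,2h)$. Let $E_i'$ be the event $E_i$ for group $i$ run alone, using only $\Pi_i$ and its own L\'evy processes and coins. The $E_i'$ are independent. On $\bigcap E_i$, group $i$ takes part only in events of $\Pi_i$ and merges with no other group, so $\bigcap E_i\subset\bigcap E_i'$.

An event outside $\Pi_i$ that meets $B(x_i,h)$ has radius at least $h/2$. With probability at least $e^{-Csh^{-\alpha}}$, independently of $E_i'$, there is no such event in $[0,s]$. Hence $\P[E_i]\geq e^{-Csh^{-\alpha}}\P[E_i']$.
\fin

\subsection{Pairs of lineages}

Let $\sigma_\ell=\inf\{t:|Z_t|\geq\ell\}$. For $\e=0$, the tail of $\tau$ below is the one familiar from the theory of self-similar processes \cite{Riv07}. We need it uniformly in $\e$.

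\begin{lemma}\label{lem:pair}
For all $\e\geq0$ and $Z_0=z\neq0$,
\[
\P[\sigma_\ell<\infty]\leq C\Big(\frac{|z|\vee\e}{\ell}\Big)^\theta,\qquad
\P[\tau>t]\leq C\Big(\frac{|z|\vee\e}{t^{1/\alpha}}\Big)^\theta .
\]
If $\e=0$ and $|z|=1$, then $\E[\,|Z_{\sigma_2}|^\theta;\,\sigma_2<\infty]=1$.
\end{lemma}

\pf{Lemma~\ref{lem:pair}}
If $\e=0$, then $f_\theta(Z)$ is a nonnegative local martingale by \eqref{eigen}, which gives the first bound. Stopped at $\sigma_2$, it is dominated by $2^\theta+|Z_{\sigma_2}|^\theta\ind_{\{\sigma_2<\infty\}}$, which is integrable by Fatou's lemma. Also $\sigma_2\wedge\tau<\infty$ a.s.\ by \eqref{kill}. This proves the last assertion.

If $\e>0$ we may take $\e=1$. For $|z|\geq4$, events of radius less than $1$ would only add symmetric jumps of size at most $2$. So for $0<p<\bar\alpha$,
\begin{equation}\label{perturb}
\cL_1f_p(z)=u\Psi(p)|z|^{p-\alpha}+O(|z|^{p-2}),\qquad|z|\geq4,
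\end{equation}
and $\cL_1f_p$ is bounded on bounded sets. Fix $0<\gamma<\theta\wedge(2-\alpha)$. Since $\Psi(\theta-\gamma)<0$, we have $\cL_1(f_\theta+f_{\theta-\gamma})\leq0$ outside a bounded set. By \eqref{kill}, the function $F=f_\theta+f_{\theta-\gamma}+C'f_0$ then satisfies $\cL_1F\leq0$ everywhere if $C'$ is large. As $f_\theta\leq F\leq C(|z|\vee1)^\theta$, the first bound follows.

For the second bound we may take $t=1$ and $a:=|z|\vee\e<1$. Let $k_0$ be the largest $k$ with $2^{-k}\geq a$. Put $s_k=\sigma_{2^{-k}}$ for $0\leq k\leq k_0$, and $s_{k_0+1}=0$. Choose $t_k=c2^{-k\alpha/2}$ with $\sum_{k\geq0}t_k=1$. If $\tau>1$ and $s_0=\infty$, then for some $k\leq k_0$ we have $s_{k+1}<\infty$ and $0<|Z|<2^{-k}$ during a time $t_k$ after $s_{k+1}$. In this region the coalescence rate is at least $c2^{k\alpha}$. Hence
\[
\P[\tau>1]\leq Ca^\theta+\sum_{k\geq0}C(a2^{k+1})^\theta\exp(-c2^{k\alpha/2})\leq Ca^\theta .
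\]
\fin

Lower bounds require the two lineages to have different types. Say that $w$ is \emph{$\eta$-mixed} on a ball if its average over that ball lies in $[\eta,1-\eta]$. This property passes to smaller scales:
\begin{equation}\label{mixed}
\begin{array}{c}
\text{if $w$ is $\eta$-mixed on $B(x,r)$ and $0<\ell\leq r$,}\\
\text{then $w$ is $2^{-d}\eta$-mixed on $B(y,\ell)$ for some $y\in B(x,2r)$.}
\end{array}
\end{equation}
Indeed, the average $\bar w(y)$ of $w$ over $B(y,\ell)$ is continuous in $y$, and both $\bar w$ and $1-\bar w$ have integral at least $\eta V_r$ over $B(x,2r)$. The intermediate value theorem gives \eqref{mixed}.

Let $q^\e_s(a,b)$ be the probability that the points $a$ and $b$ receive different types, when their lineages are run for time $s$ and the ancestral types are drawn from $w_0$.

\begin{lemma}\label{lem:last}
Let $\eta>0$ and $\ell\in(0,1]$. There are $c,\e_0>0$ such that, if $w_0$ is $\eta$-mixed on $B(0,1)$, then for all $0\le\e\leq\e_0$, $s\in[1/2,1]$, $|a|\leq2$ and $|a-b|\geq\ell$,
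\[
\int_{B(0,6)}q^\e_s(x+a,x+b)\,dx\geq c .
\]
\end{lemma}

\pf{Lemma~\ref{lem:last}}
Choose $\rho\leq\ell/10$ so small that $L^{\e,\rho}$ stays in $B(0,\ell/10)$ up to time $1$ with probability at least $1/2$, and let $\e_0=\rho$. In the $\rho$-decoupled system started from $(a,b)$, ask that both L\'evy processes stay in $B(0,\ell/10)$. Ask also that the pair takes part in exactly one event before time $s$, that this event has radius in $[\rho,2\rho]$, and that it moves $X$ by some $v\in B(0,\rho)$. The separation then stays above $4\rho$, so $T_\rho>s$.

Events of the required kind have intensity at least $c\,dt\,dv$, and the total rate at which the pair takes part in events is bounded. So on $\{\tau>s\}$, the law of $(X_s,Y_s)$ dominates $c$ times the law of $(a'+v,b')$. Here $a',b'$ are random, $|a'|\leq3$, and $v$ is independent of them and uniform on $B(0,\rho)$.

Let $\bar w(y)$ be the average of $w_0$ over $B(y,\rho)$. An ancestor placed uniformly in $B(y,\rho)$ differs in type from any given other ancestor with probability at least $\bar w(y)\wedge(1-\bar w(y))$. The integral in the lemma is therefore at least $c\int_{B(0,3)}\bar w\wedge(1-\bar w)$. This is bounded below, by \eqref{mixed} and because $\bar w$ is $C/\rho$-Lipschitz.
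\fin

\section{Proof of Theorem~\ref{thm:conv}}\label{s:conv}

\noindent{\bf Convergence.}
For $\e>0$, if the starting points have a density then so do the positions of the distinct lineages. By \eqref{duality}, $P^\e_tI_\phi$ is a finite sum of functions of the form $I_{\phi'}$, so $P_t^\e$ preserves $C(\Xi)$. By Proposition~\ref{prop:tv}, $P^\e_tI_\phi$ converges uniformly on $\Xi$ to the right-hand side of \eqref{duality} with $\e=0$. Hence $P^\e_t$ converges strongly on $C(\Xi)$ to a Markov semigroup $P^0_t$, which satisfies \eqref{duality} and \eqref{scaling}.

We claim that $\sup_{\e\geq0}\|P^\e_sF-F\|_\infty\to0$ as $s\to0$, for every $F\in C(\Xi)$. By density, it suffices to take $F=I_\phi$ with $\phi$ supported on tuples whose mutual distances exceed $4\rho$, for some $\rho>0$. With probability $1-o(1)$, uniformly in $\e$, the lineages then move up to time $s$ by a vector $\mathbf L$ of independent copies of $L^{\e,\rho}$. So
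\[
\|P^\e_sI_\phi-I_\phi\|_\infty\leq o(1)\|\phi\|_1+\E\|\phi(\cdot-\mathbf L_s)-\phi\|_1,
\]
which tends to $0$ uniformly in $\e$. Applying the claim to $F(w)=\int fw$ and to $F^2$ yields
\begin{equation}\label{unif}
\lim_{s\to0}\ \sup_{\e>0}\ \sup_{w^\e_0\in\Xi}\ \E\Big|\int f\,(w^\e_s-w^\e_0)\Big|=0,\qquad f\in L^1(\R^d).
\end{equation}
All the semigroups are thus Feller. On a compact metric space, strong convergence of Feller semigroups to a Feller semigroup, together with convergence of the initial states, implies convergence in law in Skorokhod space \cite[Theorem~4.2.5]{EK86}. This proves the first assertion.

\medskip\noindent{\bf Proof of (i).}
Let $\delta$ be a negative power of $2$. Let $\bar w^\delta$ be obtained by averaging $w$ over the dyadic cubes of side $\delta$, and put
\[
H_\delta(w)=\int_{[0,1]^d}\bar w^\delta(1-\bar w^\delta).
\]
This function is continuous on $\Xi$, and $\int_{[0,1]^d}w(1-w)\leq H_\delta(w)$ by concavity. Put $s_\delta=\delta^{\alpha/2}$. Given $\rho$, call an event \emph{large} if it has radius at least $\rho$ and meets $B(0,\sqrt d+1)$. The following lemma is proved at the end of the section.

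\begin{lemma}\label{lem:alltimes}
For every $\eta>0$ there is $\rho>0$ with the following property. For every $T$, all small $\delta$ and all $0<\e\leq\delta$,
\[
\P\big[\exists\,t\in[2s_\delta,T]:\ H_\delta(w^\e_t)>\eta\text{ and no large event occurs in }[t-2s_\delta,t]\big]\leq C\delta^\alpha .
\]
\end{lemma}

For $\e\leq\rho$, the times of the large events form a Poisson process with a fixed finite rate. Pass to a subsequence along which $w^\e$ and these times converge jointly, and use Skorokhod's representation to make the convergence almost sure. Suppose that the limit has the property in Lemma~\ref{lem:alltimes} at some $t<T$. By right-continuity it has it at a slightly later continuity point, and then so does $w^\e$ for all small $\e$. Hence the bound $C\delta^\alpha$ holds in the limit. By the Borel-Cantelli lemma, a.s.\ for all small $\delta$ there is no such $t<T$.

Now take any $t\in(0,T)$. Some interval $(t-a,t)$ contains no large event. For small $\delta$ we deduce that $H_\delta(w_{t'})\leq\eta$ for all $t'<t$ close to $t$, and so
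\[
\int_{[0,1]^d}w_{t-}(1-w_{t-})\leq H_\delta(w_{t-})\leq\eta .
\]
Letting $\eta\to0$ and $T\to\infty$, and covering $\R^d$ by unit cubes, proves (i).

\medskip\noindent{\bf Proof of (ii).}
At continuity points there is nothing to add to (i). If $w$ jumps at $t$, then by Skorokhod convergence there are $t_\e\to t$ with $w^\e_{t_\e-}\to w_{t-}$ and $w^\e_{t_\e}\to w_t$. For small $\e$ these two states differ, so they are related by \eqref{update}. Along a subsequence the parental type $k$ is constant, and the indicators of the balls converge in $L^1_{\rm loc}$ to some $\ind_A$. Hence $w_t=w_{t-}+u\ind_A(k-w_{t-})$. If $u=1$ this is an indicator. If $u<1$, it equals $u$ or $1-u$ on the set of positive measure where it differs from $w_{t-}$.

\medskip\noindent{\bf Proof of (iii).}
Let $w_0$ be non-trivial. By \eqref{mixed}, there is $\eta>0$ such that, for every small $\ell$, $w_0$ is $2\eta$-mixed on some ball $B_\ell$ of radius $\ell$. Start $w^\e$ from $w_0$, with $\e\leq\ell$. By \eqref{unif} and scaling, there is $b>0$, independent of $\ell$, such that at each time $s\leq b\ell^\alpha$ the state is $\eta$-mixed on $B_\ell$ with probability at least $1/2$.

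The number of events in $[0,b\ell^\alpha]$ whose ball contains $B_\ell$ is Poisson, with a mean $m>0$ that does not depend on $\ell$. The number of these that find the state $\eta$-mixed on $B_\ell$ has mean at least $m/2$ and second moment at most $m+m^2$. So it is non-zero with probability at least some $p>0$, independent of $\ell$ and $\e$. Such an event changes the average over $B_\ell$ by at least $u\eta$. Having a jump of this size in $[0,b\ell^\alpha]$ is a closed condition in Skorokhod space. Hence $w$ jumps by time $b\ell^\alpha$ with probability at least $p$. By Blumenthal's zero-one law, its jumps accumulate at $0$.

If $w_0=\ind_H$, then $w_t$ is a.s.\ non-trivial at all rational times, by Theorem~\ref{thm:geom}(iii), whose proof does not use the present statement. The Markov property gives the density of the jump times.
\fin

\pf{Lemma~\ref{lem:alltimes}}
We first treat a fixed time $t_1\geq s_\delta$. Let $G$ be the event that no large event occurs in $[t_1-s_\delta,t_1]$. We show that, for a suitable $\rho$,
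\begin{equation}\label{fixed}
\P\big[H_\delta(w^\e_{t_1})>\eta/2,\ G\big]\leq C\delta^{2\alpha}.
\end{equation}
Choose an integer $m\geq4\alpha/\theta$, and then $\lambda\in(0,1]$ with $mV_\lambda\leq\eta/4$. Let $\Delta$ be the set of $m$-tuples in $[0,1]^d$ with mutual distances greater than $\lambda$, and let $g=\bar w^\delta(1-\bar w^\delta)$ for $w=w^\e_{t_1}$. If $\int_{[0,1]^d} g>\eta/2$, integrating one variable at a time gives
\[
\int_\Delta\prod_{i\leq m}g(x_i)\,d\bx\geq(\eta/4)^m .
\]
The product is an average of $\prod_i w(y_i)(1-w(y_i'))$ over points $y_i,y_i'$ in the dyadic cube of $x_i$. By the conditional duality, its expectation on $G$ is at most the average probability that $G$ occurs and none of the $m$ pairs $(y_i,y'_i)$ coalesces within time $s_\delta$.

On $G$, a lineage of the $i$-th pair can leave $B(x_i,\lambda/5)$ in this time only through events of radius less than $\rho$. By \eqref{levy} this has probability at most $Cs_\delta^{c\lambda/\rho}$, which is at most $C\delta^{2\alpha}$ if $\rho$ is chosen small enough. By Lemmas~\ref{lem:indep} and \ref{lem:pair}, the probability that all pairs stay in their balls without coalescing is at most
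\[
C\big(\delta s_\delta^{-1/\alpha}\big)^{m\theta}=C\delta^{m\theta/2}\leq C\delta^{2\alpha}.
\]
Markov's inequality now gives \eqref{fixed}.

Next, apply \eqref{unif} and scaling to each dyadic cube. This gives $b>0$ such that $\E|H_\delta(w^\e_s)-H_\delta(w^\e_0)|\leq\eta/8$ for all $s\leq b\delta^\alpha$, whatever $\delta$, $\e$ and the initial state. Let $S$ be the first time after $t_1-b\delta^\alpha$ at which $H_\delta(w^\e)>\eta$. Suppose that the property in the lemma holds at some $t\in[t_1-b\delta^\alpha,t_1]$. Then $S\leq t_1$, $H_\delta(w^\e_S)\geq\eta$, and no large event occurs in $[t_1-s_\delta,S]$. Given the past at $S$, with probability at least $3/4$ we have $H_\delta(w^\e_{t_1})>\eta/2$. For small $\delta$, with probability at least $3/4$ no large event occurs in $(S,t_1]$. So this window contributes at most twice the probability in \eqref{fixed}. We conclude by summing over $O(\delta^{-\alpha})$ windows.
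\fin

\begin{rmk}\label{rk:range}
Suppose instead that $\alpha\geq2$ and $d\geq2$. The spatial scale at time $n$ is then $a_n=\sqrt n$, or $a_n=\sqrt{n\log n}$ if $\alpha=2$, and a single rescaled lineage converges to Brownian motion. Events of rescaled radius at least $\rho$ affect it at rate $O(na_n^{-\alpha})\to0$. The $\rho$-decoupled lineages thus converge to independent Brownian motions, which do not meet. By duality the limit is the deterministic heat flow, as for the fixed radii treated in \cite{BEV13}, and the types coexist.
\end{rmk}

\section{Proof of Theorem~\ref{thm:geom}}\label{s:geom}

Throughout this section $\e=0$. The theorem rests on two propositions, which we prove after deducing it from them.

\begin{prop}\label{prop:ball}
Start lineages from a countable set $S\subset B(x,\delta)$. Then for every $t>0$:
\begin{enumerate}
\item[(a)] $N_t<\infty$ a.s.;
\item[(b)] the probability that some lineage leaves $B(x,2\delta)$ by time $t$ is at most $C(t\delta^{-\alpha})^{1/2}$;
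\item[(c)] $\P[N_t>1]\leq C(\delta t^{-1/\alpha})^\theta$.
\end{enumerate}
The constant $C$ does not depend on $S$.
\end{prop}

\begin{prop}\label{prop:lower}
Let $\eta>0$ and $0<\beta<d-\theta$. There is $p>0$ such that, whenever $w_0$ is $\eta$-mixed on $B(0,1)$,
\[
\P\big[\dim_{\mathrm H}(\Sigma_1\cap B(0,7))\geq\beta\big]\geq p .
\]
\end{prop}

\noindent{\bf Proof of (i).}
Run lineages for time $t$ from a countable set $D\supset\Q^d$. Give the ancestors their types as in \S\ref{s:dual}, and let $\chi(x)$ be the type inherited by $x\in D$. Let $O^i$ be the open set of points that have a neighbourhood in which all rational points have type $i$. By Proposition~\ref{prop:ball}(c),
\begin{equation}\label{interior}
x\in O^{\chi(x)}\quad\text{a.s., for every }x\in D .
\end{equation}
Any given points $x_1,\dots,x_k$ may be included in $D$, and so $\E\prod_i\ind_{O^1}(x_i)=\E\prod_i\chi(x_i)$. By \eqref{duality}, $\ind_{O^1}$ has the law of $w_t$, and we take it as our version of $w_t$.

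By \eqref{interior}, an open set that contains a rational point of type $i$ meets $O^i$ in a set of positive measure. By Fubini's theorem, $O^0\cup O^1$ has full measure. It follows that $O^i=O^i_t$, and that $\Sigma_t$ is the boundary of both sets.

If a cube of side $\delta$ meets $\Sigma_t$, the rational points of the concentric cube of side $2\delta$ have at least two ancestors. So in a bounded region, the expected number of dyadic cubes of side $\delta$ that meet $\Sigma_t$ is at most $C\delta^{\theta-d}$. By Fatou's lemma, the $(d-\theta)$-dimensional Hausdorff measure of $\Sigma_t$ is locally finite.

\medskip\noindent{\bf Proof of (ii).}
The upper bound follows from (i). For the lower bound, fix $x$, $r$, $\eta>0$ and $0<\beta<d-\theta$, and let
\[
F=\{\dim_{\mathrm H}(\Sigma_t\cap B(x,3r))\geq\beta\}.
\]
Let $(\cF_s)$ be the filtration of $w$. A Feller process has no fixed discontinuity, so $w_t=w_{t-}$ a.s. Hence $\P[F\mid\cF_{t-s}]\to\ind_F$ a.s.\ as $s\downarrow0$ along a sequence.

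Suppose that $w_t$ is $2\eta$-mixed on $B(x,r)$. For small $s$, $w_{t-s}$ is then $\eta$-mixed on this ball. By \eqref{mixed}, it is $2^{-d}\eta$-mixed on $B(y,s^{1/\alpha})$ for some $y\in B(x,2r)$. The Markov property, scaling and Proposition~\ref{prop:lower} give $\P[F\mid\cF_{t-s}]\geq p$ for all small $s$. Therefore $F$ occurs.

This holds simultaneously for all rational $x,r,\eta,\beta$. If $U$ is open and meets $\Sigma_t$, we can choose $x,r$ with $B(x,3r)\subset U$ and with a point of $\Sigma_t$ in the interior of $B(x,r)$. Then $w_t$ is $2\eta$-mixed on $B(x,r)$ for some $\eta>0$, and (ii) follows.

\medskip\noindent{\bf Proof of (iii).}
Suppose that $w_0=i$ a.e.\ on $B(x,2R)$. By Proposition~\ref{prop:ball}(b), and since each ancestral position has a density, the interior of $B(x,R)$ lies in $O^i_t$ with probability at least $1-C(tR^{-\alpha})^{1/2}$. For $w_0=\ind_H$, taking large balls on either side of $\partial H$ shows that both $O^i_t$ are non-empty. Hence so is $\Sigma_t$. For the two compactness statements, cover the shell $\{2^k\leq|x|\leq2^{k+1}\}$ by a bounded number of open balls of radius $2^{k-2}$ centred in it, and apply the Borel-Cantelli lemma.
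\fin

\pf{Proposition~\ref{prop:ball}}
By scaling and monotone convergence, it suffices to prove bounds that are uniform over finite sets $S\subset B(0,1)$. Let $\zeta$ be the first time at which some lineage is outside $B(0,2)$.

\smallskip\noindent\emph{Step 1: the number of lineages before $\zeta$.}
We use a pigeonhole argument, in the spirit of \cite{EMS13}. Suppose that $N$ lineages lie in $B(0,2)$, and cover this ball by at most $C_0\ell^{-d}$ disjoint cubes of side $\ell\leq1$. Each cube is contained in the ball of an event at rate at least $c\ell^{-\alpha}$. If it holds $k\geq1$ lineages, such an event merges on average $u^2(k-1)$ of them with the first one. These losses add up over the cubes, so $N$ decreases at mean rate at least $c\ell^{-\alpha}(N-C_0\ell^{-d})$. Taking $\ell^d=2C_0/N$ when $N\geq2C_0$, we see that the rate is always at least $cN^{1+\alpha/d}-C$.

By Jensen's inequality, the non-increasing function $n(t)=\E[N_t;\,\zeta>t]$ satisfies
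\[
n(t')\leq n(t)-\int_t^{t'}\big(c\,n(s)^{1+\alpha/d}-C\big)\,ds,\qquad t<t' .
\]
For large $k$ it therefore spends time at most $C2^{-k\alpha/d}$ in $[2^k,2^{k+1}]$. Thus
\begin{equation}\label{number}
n(t)\leq Ct^{-d/\alpha},\qquad t\leq1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the exit time.}
Let $t$ be small, $t_k=2^{-k}t$ and $\rho_k=t_k^{1/(2d+2\alpha)}$. Call the interval $(t_{k+1},t_k]$ \emph{bad} if one of the following happens.
\begin{itemize}
\item During the interval, an event of radius at least $\rho_k$ meets $B(0,2)$. This has probability at most $Ct_k\rho_k^{-d-\alpha}=Ct_k^{1/2}$.
\item We have $\zeta>t_{k+1}$, and during the interval the events of radius less than $\rho_k$ displace some lineage by more than $K\rho_k$. By \eqref{number} and \eqref{levy}, this has probability at most $Ct_k^{-d/\alpha+cK/2}$. We fix $K$ so that this is at most $Ct_k^{1/2}$.
\end{itemize}
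Take $t$ so small that $\sum_kK\rho_k<1/2$. Since $S$ is finite, for some random $k$ all lineages stay in $B(0,3/2)$ up to time $t_k$. If no interval is bad, a downward induction on $k$ shows that they then move by less than $1/2$ before time $t$. Summing over $k$, we obtain
\begin{equation}\label{exit}
\P[\zeta\leq t]\leq Ct^{1/2},
\end{equation}
and after enlarging $C$ this holds for all $t$. This proves (b). Also, $\P[N_s>M]\leq Cs^{1/2}+Cs^{-d/\alpha}/M$ for $s\leq1$. For countable $S$ and $s\leq t\wedge1$, we deduce that $\P[N_t=\infty]\leq Cs^{1/2}$. Letting $s\to0$ gives (a).

\smallskip\noindent\emph{Step 3: the diameter at the exit time.}
Let $D_\zeta$ be the diameter of the set of lineages at time $\zeta$. It is at most $12$ unless the exit is caused by an event of radius $r\geq4$, and in that case $D_\zeta\leq3r$. If $u=1$ and this event contains $B(0,2)$, all lineages merge and $D_\zeta=0$. So the events that can give $D_\zeta>12$ have intensity at most $Cr^{-1-\bar\alpha}\,dr\,dt$. Since $\theta<\bar\alpha$, \eqref{exit} yields
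\begin{equation}\label{overshoot}
\E\big[D_\zeta^\theta;\,\zeta\leq t\big]\leq Ct^{1/2},\qquad t\leq1 .
\end{equation}

\smallskip\noindent\emph{Step 4: a recursion.}
Let $A_m$ be the least constant such that
\[
\P[N_T>1]\leq A_m(\diam\,S)^\theta\,T^{-\theta/\alpha}
\]
for all $T>0$ and all sets $S$ of at most $m$ points. Lemma~\ref{lem:pair} and a union bound give $A_m\leq Cm$. To improve on this, we may assume that $\diam\,S=1$ and $S\subset B(0,1)$. Let $t_0\leq1$ and $T\geq2$, and apply the strong Markov property at $\zeta\wedge t_0$. On $\{\zeta\leq t_0\}$ use the definition of $A_m$, and on $\{\zeta>t_0\}$ use the union bound. This gives
\[
\P[N_T>1]\leq(T/2)^{-\theta/\alpha}\Big(A_m\,\E\big[D_\zeta^\theta;\,\zeta\leq t_0\big]+C\,n(t_0)\Big).
\]
By \eqref{overshoot} and \eqref{number}, we can fix $t_0$, independently of $m$, so that the right-hand side is at most $T^{-\theta/\alpha}(A_m/2+C)$. For $T\leq2$ the probability is at most $2^{\theta/\alpha}T^{-\theta/\alpha}$. Hence $A_m\leq A_m/2+C$. As $A_m$ is finite, it is bounded uniformly in $m$, which proves (c).
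\fin

\pf{Proposition~\ref{prop:lower}}
We apply the second moment method to pairs of nearby points with different types. A single large event can separate many pairs at once, so we count only those pairs whose lineages move apart in a regular way.

\smallskip\noindent\emph{Step 1: regular pairs.}
Start a pair from $(x,x+\delta e)$, and divide its evolution into \emph{stages}. A stage that begins at separation $a$ ends when the separation first reaches at least $2a$. Given $K>1$, the stage \emph{succeeds} if it ends, its duration lies in $[a^\alpha/K,Ka^\alpha]$, and both lineages stay within $Ka$ of their positions at the start of the stage, up to and including its end. Let $W$ be the ratio of final to initial separation on success, and $W=0$ otherwise. Then $W\in\{0\}\cup[2,2K+1]$. By the invariance properties of the system, the law of $W$ does not depend on the initial positions.

By Lemma~\ref{lem:pair}, $\E W^\theta\uparrow1$ as $K\to\infty$. For any $\theta''>\theta$ we have $\E W^{\theta''}\geq2^{\theta''-\theta}\E W^\theta$, which exceeds $1$ for large $K$. So we can fix $K$ and $\theta'\geq\theta$ such that
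\[
\E W^{\theta'}=1,\qquad\beta+\theta'<d .
\]
Let $a_j$ be the separation after $j$ stages if all of them succeed, and $0$ otherwise. Say that the pair \emph{reaches level $\ell$} if $a_j\geq\ell$ for some $j$. The sequence $a_j^{\theta'}$ is a martingale, and each $a_{j+1}/a_j$ is distributed as $W$. Optional stopping gives
\begin{equation}\label{reach}
c(\delta/\ell)^{\theta'}\leq\P[\text{the pair reaches level }\ell]\leq(\delta/\ell)^{\theta'},\qquad\ell\geq\delta .
\end{equation}
By summing geometric series, we see that after $j\geq1$ successful stages the elapsed time lies between $ca_j^\alpha$ and $Ca_j^\alpha$, and both lineages have stayed in $B(x,Ca_j)$. We can therefore fix $\ell_0\in(0,1]$ so small that, for $\delta<\ell_0$, a pair which reaches level $\ell_0$ does so by time $1/2$ and inside $B(x,2)$. It cannot do so before a fixed time $s_0>0$.

Let $E_x(s)$ be the event that all stages completed by time $s$ have succeeded, and that the stage in progress has so far seen no coalescence and has respected the upper bounds on duration and displacement. Let $s\geq\delta^\alpha$. On $E_x(s)$, the stage in progress began at a separation between $cs^{1/\alpha}$ and $Cs^{1/\alpha}$, and both lineages have stayed in $B(x,C_1s^{1/\alpha})$ for a constant $C_1$. In particular, by \eqref{reach},
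\begin{equation}\label{Es}
\P[E_x(s)]\leq C(\delta s^{-1/\alpha})^{\theta'} .
\end{equation}

\smallskip\noindent\emph{Step 2: moments.}
Let $A_x$ be the event that the pair from $(x,x+\delta e)$ reaches level $\ell_0$, and that its two points receive different types at time $1$. Use translation invariance, the strong Markov property at the time when level $\ell_0$ is reached, Lemma~\ref{lem:last} and \eqref{reach}. They give
\begin{equation}\label{first}
\int_{B(0,6)}\P[A_x]\,dx\geq c\,\delta^{\theta'} .
\end{equation}
We claim that, for $x,y\in B(0,6)$,
\begin{equation}\label{second}
\P[A_x\cap A_y]\leq C\delta^{2\theta'}(|x-y|\vee\delta)^{-\theta'} .
\end{equation}
Put $s=(c_2|x-y|)^\alpha$, with $c_2$ so small that $s<s_0$ and $C_1s^{1/\alpha}\leq|x-y|/5$. If $s<\delta^\alpha$, the claim follows from $\P[A_x]\leq C\delta^{\theta'}$. Otherwise, $A_x\cap A_y\subset E_x(s)\cap E_y(s)$. By Lemma~\ref{lem:indep} with $h=|x-y|/5$, and by \eqref{Es},
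\[
\P[E_x(s)\cap E_y(s)]\leq C(\delta/|x-y|)^{2\theta'} .
\]
On $E_x(s)$, the current stage of the first pair ends, if it succeeds, at a separation at most $Cs^{1/\alpha}$. So, given the four paths up to time $s$, this pair reaches level $\ell_0$ with probability at most $C|x-y|^{\theta'}$. This proves \eqref{second}.

\smallskip\noindent\emph{Step 3: energy.}
By \eqref{first}, there is a translate of $\delta\mathbb Z^d$ whose intersection $\Lambda$ with $B(0,6)$ satisfies $\delta^d\sum_{x\in\Lambda}\P[A_x]\geq c\delta^{\theta'}$. Include $\Lambda$ and $\Lambda+\delta e$ in the set $D$ used to construct $w_1$. Let $\nu$ give mass $\delta^{d-\theta'}$ to each $x\in\Lambda$ for which $A_x$ occurs. On $A_x$, \eqref{interior} shows that the segment $[x,x+\delta e]$ joins $O^0_1$ to $O^1_1$, so it meets $\Sigma_1$. By \eqref{second} and $\beta+\theta'<d$,
\[
\E[\nu(\R^d)]\geq c,\qquad\E[\nu(\R^d)^2]\leq C,\qquad\E\iint\frac{\nu(dx)\,\nu(dy)}{(|x-y|\vee\delta)^\beta}\leq C .
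\]
The Paley-Zygmund and Markov inequalities now give $p>0$ and $C'$, independent of $\delta$ and $w_0$, such that the following event has probability at least $p$: the closed $\delta$-neighbourhood of $\Sigma_1\cap B(0,7)$ carries a probability measure for which the double integral above is at most $C'$.

This event depends only on $\Sigma_1$. With probability at least $p$ it therefore occurs for infinitely many $\delta=2^{-k}$. A weak limit of the corresponding measures is carried by $\Sigma_1\cap B(0,7)$ and has finite $\beta$-energy. A set that carries such a measure has Hausdorff dimension at least $\beta$ \cite[Theorem~4.13]{Fal03}.
\fin

\section{Proof of Theorem~\ref{thm:rate}}\label{s:rate}

By scaling we may take $t=1$. Since $w_0$ is not trivial, \eqref{mixed} and a translation allow us to assume that $w^\e_0$ is $\eta$-mixed on $B(0,1)$, for some $\eta>0$ and all small $\e$. We take $B_0=B(0,6)$. By duality and Lebesgue's differentiation theorem,
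\begin{equation}\label{hetero}
2\,\E\int_Bw^\e_1(1-w^\e_1)=\lim_{\delta\to0}\frac1{V_\delta}\int_{B(0,\delta)}dv\int_Bq^\e_1(x,x+v)\,dx,
\end{equation}
where $q^\e$ is now defined from $w_0^\e$. For $0<|v|\leq\e$, Lemma~\ref{lem:pair} gives $q_1^\e\leq\P[\tau>1]\leq C\e^\theta$. This is the upper bound.

For the lower bound, start a pair from $(0,v)$ with $0<|v|\leq\e$. We first show that
\begin{equation}\label{escape}
\P[\sigma_\ell<\infty]\geq c_1(\e/\ell)^\theta\qquad\text{whenever }\ell>3M\e,
\end{equation}
for constants $c_1,M$ that do not depend on $\ell$. With $\gamma$ as in the proof of Lemma~\ref{lem:pair}, put
\[
G=(f_\theta-M^\gamma f_{\theta-\gamma})^+ .
\]
If $M$ is large, \eqref{perturb} gives $\cL_1G\geq0$ on $\{|z|>M\}$. On $\{|z|\leq M\}$ the same inequality holds because $G$ vanishes there. Hence $\e^\theta G(Z/\e)$ is a local submartingale, and it is bounded by $|Z|^\theta$. Since $u<1$, with probability at least $c$ the first jump of $Z$ lands in $\{2M\e\leq|z|\leq3M\e\}$, where $G(z/\e)\geq c$. We apply optional stopping from that time until $\sigma_\ell\wedge\tau$. This is justified by domination, as in Lemma~\ref{lem:pair}, the overshoot being integrable because $F(Z/\e)$ is a supermartingale. We obtain
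\[
\E\big[|Z_{\sigma_\ell}|^\theta;\,\sigma_\ell<\infty\big]\geq c\,\e^\theta .
\]
For $|z|<\ell$ and $|y|\geq3\ell$ we have $j_\e(z,y)\asymp|y|^{-d-\alpha}$, again because $u<1$. As $\theta<\alpha$,
\[
\int_{|y|\geq3\ell}|y|^\theta j_\e(z,y)\,dy\leq C\ell^\theta\int_{|y|\geq3\ell}j_\e(z,y)\,dy .
\]
The compensation formula then gives $\E[|Z_{\sigma_\ell}|^\theta;\,\sigma_\ell<\infty]\leq C\ell^\theta\,\P[\sigma_\ell<\infty]$, and \eqref{escape} follows.

Next let $\zeta$ be the first time at which one of the two lineages leaves $B(0,2)$. Take a smooth function $g\geq0$ that vanishes on $B(0,1)$ and equals $1$ outside $B(0,2)$. The generator of a single lineage maps $g$ to a function that is bounded uniformly in $\e$. By Dynkin's formula, Lemma~\ref{lem:pair} and $\theta<\alpha$,
\[
\P[\zeta\leq\tau\wedge1]\leq C\,\E[\tau\wedge1]\leq C\e^\theta\int_0^1s^{-\theta/\alpha}\,ds\leq C\e^\theta .
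\]
Also $\P[\tau>1/2]\leq C\e^\theta$. These two constants do not depend on $\ell$. Comparing with \eqref{escape}, we can fix $\ell\leq1$ so small that, for all small $\e$,
\[
\P[\sigma_\ell\leq1/2,\ \sigma_\ell<\zeta]\geq(c_1\ell^{-\theta}-C)\,\e^\theta\geq\e^\theta .
\]
On this event, at time $\sigma_\ell$ both lineages are in $B(0,2)$ and at distance at least $\ell$. Translation invariance, the strong Markov property and Lemma~\ref{lem:last} give $\int_{B(0,6)}q^\e_1(x,x+v)\,dx\geq c\,\e^\theta$. Together with \eqref{hetero}, this proves the lower bound.
\fin

\end{document}
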